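\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ml}{\mathrm{ml}}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
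\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Stable Ranges for Generalized Representation Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos showed that the multiplicities in a finitely generated $\FI_d$-module in characteristic 0 stabilize when the first $d$ rows of a partition grow together. We prove that over any field, and for every $r \leq d$, they are eventually polynomial in the lengths of the first $r$ rows (for 2-regular partitions if the characteristic is 2). In characteristic 0, and for $r=d$ in every characteristic, we find the optimal stable range, which depends on exactly $d-r+2$ terms of a free resolution. In all other cases we show that the degrees in a free resolution do not bound the stable range.
\end{abstract}

\maketitle

\section{Introduction}

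Fix an integer $d \geq 1$ and a field $k$. A morphism $[m] \to [n]$ in the category $\FI_d$ is an injection together with a choice of one of $d$ colors for each point that it misses. An \textbf{$\FI_d$-module} is a functor $V$ from $\FI_d$ to vector spaces over $k$. Its value $V_n$ at $[n]$ is a representation of $\Sn_n$, and adjoining the point $n+1$ with color $i$ gives a map $\phi^i_n:V_n \to V_{n+1}$.

For $d=1$, Church, Ellenberg, and Farb \cite{CEF} showed that finite generation amounts to representation stability. Ramos extended this to all $d$. In characteristic 0, and for $n_1 \geq \ldots \geq n_r \geq |\lambda|+\lambda_1$, let $c_{\lambda,n_1,\ldots,n_r}$ be the multiplicity in $V$ of the irreducible representation labeled by $(n_1-|\lambda|,\ldots,n_r-|\lambda|,\lambda_1,\lambda_2,\ldots)$.

\begin{thm}[\cite{R}, Theorem A]
In characteristic 0, an $\FI_d$-module $V$ is finitely generated if and only if each $V_n$ is finite dimensional and
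\begin{enumerate}
\item $\bigcap_i \ker \phi^i_n = 0$ for $n \gg 0$;
\item the images of the $\phi^i_n$ generate $V_{n+1}$ over $k[\Sn_{n+1}]$ for $n \gg 0$;
\item each sequence $l \mapsto c_{\lambda,n_1+l,\ldots,n_d+l}$ is eventually constant.
\end{enumerate}
\end{thm}

Ramos asked how $c_{\lambda,n_1+l,\ldots,n_r+l}$ behaves for $r<d$, and answered this for $r=1$ \cite[Theorem B]{R}. His theorem also leaves open when stability begins, and what remains true in positive characteristic. This paper treats all three questions.

Let $\mu \vdash n$, and let $S^\mu$ be the Specht module. Over any field we define the \textbf{multiplicity} of $\mu$ in $V$ by
\[
V_\mu := (V_n \otimes S^\mu)_{\Sn_n}, \qquad c_V(\mu) := \dim_k V_\mu = \dim_k \Hom_{\Sn_n}(V_n,(S^\mu)^*).
\]
In characteristic 0 this is the usual multiplicity. Call $\mu$ \textbf{admissible} if $k$ does not have characteristic 2, or if the nonzero parts of $\mu$ are distinct. Given $1 \leq r \leq d$, we write a partition as $(\alpha,\lambda)$, where $\alpha = (\alpha_1,\ldots,\alpha_r)$ lists its first $r$ rows. In the notation above, $\alpha_i = n_i - |\lambda|$.

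Let $\cP_r \subseteq \Q[\alpha_1,\ldots,\alpha_r]$ be the space of polynomials which have degree at most $d-1$ in each variable, and which are alternating in the shifted variables $\alpha_i - i$. The \textbf{$r$-th stable range} $N_r(V)$ is the least integer $N \geq 0$ with the following property: for every partition $\lambda$ there is $P_\lambda \in \cP_r$ such that
\begin{equation}\label{stable}
c_V(\alpha,\lambda) = P_\lambda(\alpha) \quad \text{for all admissible partitions $(\alpha,\lambda)$ with $\alpha_r \geq N$.}
\end{equation}
If there is no such $N$ we put $N_r(V) = \infty$.

\begin{thmab}\label{thmA}
Over any field, an $\FI_d$-module $V$ is finitely generated if and only if each $V_n$ is finite dimensional and
\begin{enumerate}
\item $\bigcap_i \ker \phi^i_n = 0$ for $n \gg 0$;
\item the images of the $\phi^i_n$ generate $V_{n+1}$ over $k[\Sn_{n+1}]$ for $n \gg 0$;
\item $N_r(V) < \infty$ for every $1 \leq r \leq d$.
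\end{enumerate}
\end{thmab}

Here the rows may grow independently, and one threshold serves for all $\lambda$. It follows that $c_{\lambda,n_1+l,\ldots,n_r+l}$ is eventually a polynomial in $l$ of degree at most $r(d-r)$, which answers the question of Ramos. This degree is attained by the free module $M(0)$. For $r=d$ the proof shows that the stable value is
\[
a_\lambda \prod_{1 \leq i<j \leq d} \frac{n_i-n_j+j-i}{j-i},
\]
where the integer $a_\lambda \geq 0$ depends only on $V$ and $\lambda$.

Our main result locates the threshold. Let $\delta_j(V)$ be the least $\delta \geq 0$ for which there is an exact sequence $F_j \to \cdots \to F_0 \to V \to 0$ in which each $F_i$ is a finite sum of free modules $M(m)$ with $m \leq \delta$. Thus $\delta_1(V)$ bounds the degrees of the generators and relations.

\begin{thmab}\label{thmB}
Let $V$ be a finitely generated $\FI_d$-module and let $1 \leq r \leq d$. If $k$ has characteristic 0, or if $r=d$, then
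\[
N_r(V) \leq \max\{0,\ \delta_{d-r+1}(V) - (d-r)\}.
\]
\end{thmab}

In particular, the sequences in the theorem of Ramos are constant as soon as $n_d + l \geq |\lambda| + \delta_1(V)$. The next theorem shows that the bound is attained, that no shorter piece of the resolution would suffice, and that the hypotheses on the characteristic are needed. Its last part says that in characteristic 0 there are no further linear constraints on the multiplicities.

\begin{thmab}\label{thmC}
Let $1 \leq r \leq d$ and $N \geq 1$.
\begin{enumerate}
\item If $k$ has characteristic 0, or if $r=d$, there is a finitely generated $V$ with
\[
\delta_{d-r}(V) \leq d-r, \qquad \delta_{d-r+1}(V) = N+d-r, \qquad N_r(V) = N.
\]
\item If $k$ has characteristic $p>0$ and $r<d$, there is a finitely generated $V$ with $\delta_j(V) \leq rp$ for all $j$ and $N_r(V) \geq N$.
\item If $k$ has characteristic 2 and $d=3$, then $c_{M(0)}(l,l,l) \geq \binom{3l+2}{2}$. Hence Theorem \ref{thmA} fails if admissibility is dropped from \eqref{stable}.
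\item Let $k$ have characteristic 0, and let $c$ be an integer valued function on partitions. Then $c = c_V - c_{V'}$ for some finitely generated $V$ and $V'$ if and only if $c$ satisfies \eqref{stable}, with some threshold, for every $r$, and the partitions in its support have boundedly many boxes below row $d$.
\end{enumerate}
\end{thmab}

The closest earlier work is that of Sam and Snowden, in characteristic 0. They describe the Grothendieck group of $\FI_d$-modules in terms of the Grassmannians $\Gr_r(k^d)$ \cite{SS2}, compute formal characters \cite{SS3}, and relate multiplicity spaces to sheaves on these Grassmannians \cite[Section 3]{SS4}. The characteristic 0 case of Theorem \ref{thmA}, and part (4) of Theorem \ref{thmC}, can be deduced from their theory, and the use of Grassmannians below is their idea. On the quantitative side, \cite{SS4} bounds regularity and related invariants by unspecified functions of the degrees in the first $\lfloor d^2/4 \rfloor+2$ terms of a resolution. We know of no earlier explicit stable range for $d \geq 2$, apart from the one in \cite{R} for free modules with $r=d$.

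When $d=1$ and the characteristic is 0, Theorem \ref{thmB} recovers the range $n \geq \delta_0(V)+\delta_1(V)$ which comes from \cite{CEF}. Other forms of Specht stability for $\FI$-modules in positive characteristic are studied in \cite{P,H,B}. The degrees in part (2) of Theorem \ref{thmC} grow with $p$, and we do not decide whether Theorem \ref{thmB} holds when $p$ is large compared with $d$ and $\delta_{d-r+1}(V)$.

\section{Basic Definitions and Notation}

\subsection{Specht Modules and Schur Functors}

We follow \cite{J} for symmetric groups and \cite{M} for symmetric functions. For a composition $a$ of $n$, let $M^a$ be the permutation module on tabloids of shape $a$, so that $S^\mu \subseteq M^\mu$. Let $K_{\mu,a}$ be the number of semistandard tableaux of shape $\mu$ and content $a$. Trailing zeros in a partition are ignored, and $\alpha + l$ means $(\alpha_1+l,\ldots,\alpha_r+l)$.

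\begin{theorem}[\cite{J}, Corollary 13.14]\label{james}
If $\mu$ is admissible, then $\Hom_{\Sn_n}(S^\mu,M^a)$ has dimension $K_{\mu,a}$. Equivalently, its dual $(M^a \otimes S^\mu)_{\Sn_n}$ has dimension $K_{\mu,a}$.
\end{theorem}

\begin{definition}
Let $Y$ be a finite dimensional vector space, or a vector bundle, and put $\Sym^\mu Y := \bigotimes_i \Sym^{\mu_i}Y$. A filling of the diagram of $\mu$ by elements of $Y$ gives an element of $\Sym^\mu Y$, by antisymmetrizing down columns and then multiplying along rows. The span of these elements is the \textbf{Schur module} $\bS_\mu Y$.
\end{definition}

Over every field, $\bS_\mu Y$ has character $s_\mu$ \cite[Chapter 2]{W}. If $Y$ has rank $r$, then $\bS_{\alpha+l}Y = \bS_\alpha Y \otimes (\det Y)^{l}$, and this defines $\bS_\beta Y$ for all weakly decreasing $\beta \in \Z^r$. The next lemma is known; see \cite{Mc}.

\begin{lemma}\label{invschur}
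If $\mu \vdash n$ is admissible, then $(Y^{\otimes n} \otimes S^\mu)_{\Sn_n} \cong \bS_\mu Y$, naturally in the vector space $Y$.
\end{lemma}

\begin{proof}
Map the left side to $(Y^{\otimes n} \otimes M^\mu)_{\Sn_n} = \Sym^\mu Y$. The module $S^\mu$ is generated by a column antisymmetrizer applied to a tabloid. Moving the antisymmetrizer across the tensor product shows that the image is $\bS_\mu Y$. Since $Y^{\otimes n} = \bigoplus_a M^a$, summed over compositions of length $\dim Y$, both spaces have dimension $\sum_a K_{\mu,a}$.
\end{proof}

\begin{theorem}[Kostant \cite{Ko}]\label{kostant}
Let $k$ have characteristic 0, let $Y = Y_1 \oplus Y_2$, and let $\mu$ have at most $\dim Y$ rows. Consider the abelian subalgebras $\fn = \Hom(Y_2,Y_1)$ and $\fn^- = \Hom(Y_1,Y_2)$ of $\mathfrak{gl}(Y)$, and put $\rho = (-1,-2,\ldots,-\dim Y)$. Then
\[
H^j(\fn,\bS_\mu Y) \cong H_j(\fn^-,\bS_\mu Y) \cong \bigoplus \bS_\beta Y_1 \otimes \bS_\gamma Y_2.
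\]
The sum is over the permutations $w$ of length $j$ for which $w(\mu+\rho)-\rho = (\beta,\gamma)$, with $\beta \in \Z^{\dim Y_1}$ and $\gamma \in \Z^{\dim Y_2}$ weakly decreasing.
\end{theorem}

\subsection{Grassmannians}

Write $\Gr_r(Y)$ for the Grassmannian of rank $r$ quotients of $Y$, and $0 \to \cR \to Y \otimes \cO \to \cQ \to 0$ for its tautological sequence.

\begin{theorem}[Borel--Weil, Kempf, Bott; see {\cite[Section 4.1]{W}} and {\cite[II.2.8, II.4.5]{Ja}}]\label{bwb}
Let $(\alpha,\lambda)$ be a partition.
\begin{enumerate}
\item The bundle $\bS_\alpha\cQ \otimes \bS_\lambda\cR$ has no higher cohomology. Its space of sections is isomorphic to $\bS_{(\alpha,\lambda)}Y$ as a representation of the group scheme $\GL(Y)$, and every endomorphism of this representation is a scalar.
\item In characteristic 0, $\bS_\beta\cQ$ has no cohomology at all if $r - \dim Y \leq \beta_r \leq -1$.
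\end{enumerate}
\end{theorem}

A surjection $Y' \to Y$ gives a closed embedding $\Gr_r(Y) \subseteq \Gr_r(Y')$. Along it, $\cQ'$ restricts to $\cQ$, and the restriction of $\cR'$ maps onto $\cR$.

\begin{lemma}\label{natural}
The isomorphisms $\bS_{(\alpha,\lambda)}Y \cong H^0(\Gr_r(Y),\bS_\alpha\cQ \otimes \bS_\lambda\cR)$ can be chosen compatibly with all surjections $Y' \to Y$.
\end{lemma}

\begin{proof}
Consider the map
\[
\bS_{(\alpha,\lambda)}Y \otimes \cO \subseteq \Sym^\alpha Y \otimes \Sym^\lambda Y \otimes \cO \to \Sym^\alpha\cQ \otimes \Sym^\lambda Y,
\]
which is compatible with surjections. We claim that its image is $\bS_\alpha\cQ \otimes \bS_\lambda\cR$. Locally, extend a basis of $\cR$ by $q_1,\ldots,q_r$ to a basis of $Y \otimes \cO$, and take a filling by basis vectors. It maps to zero unless, after reordering within columns, the first $r$ rows contain only $q_i$ and the other rows contain only elements of $\cR$. In that case only the column permutations preserving the first $r$ rows contribute. The image is then the tensor product of the elements given by the fillings of $\alpha$ and of $\lambda$. This proves the claim.

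Taking sections gives an equivariant map, which is nonzero unless both sides vanish. It is an isomorphism by Theorem \ref{bwb}.
\end{proof}

\subsection{$\FI_d$-Modules}

A morphism of $\FI_d$ is written $(f,g)$, with $f$ the injection and $g$ the coloring. In a composite, every point keeps the color it received when it was adjoined.

\begin{definition}
The module $M(m)$ is given by $M(m)_n := k[\Hom_{\FI_d}([m],[n])]$. A finite direct sum of such modules is called \textbf{finite free}, and a quotient of a finite free module is \textbf{finitely generated}. For a representation $W$ of $\Sn_m$, we set $M(W) := M(m) \otimes_{k[\Sn_m]} W$.
\end{definition}

By Yoneda's lemma $\Hom(M(m),V) = V_m$, so $M(m)$ is projective. The functor $W \mapsto M(W)$ is exact, because $\Sn_m$ acts freely on $\Hom_{\FI_d}([m],[n])$. The functors $V \mapsto V_\mu$ are right exact.

\begin{theorem}[\cite{SS1}, Section 7.1]\label{noeth}
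Submodules of finitely generated $\FI_d$-modules over a field are finitely generated. In particular, $\delta_j(V)<\infty$ for all $j$ when $V$ is finitely generated.
\end{theorem}

Throughout, $E$ is a vector space with basis $x_1,\ldots,x_d$, one vector for each color. In characteristic 0 we use the standard passage to twisted commutative algebras \cite[Section 7.2]{SS1}. For a finite dimensional space $Y$, Schur--Weyl duality gives
\[
V\langle Y\rangle := \bigoplus_n (V_n \otimes Y^{\otimes n})_{\Sn_n} = \bigoplus_\mu V_\mu \otimes \bS_\mu Y.
\]
This is a $\GL(Y)$-equivariant module over $\Sym(E \otimes Y)$, where $x_i \otimes y$ sends $v \otimes w$ to $\phi^i_n(v) \otimes w \otimes y$. It is an exact functor of $V$, and $M(m)\langle Y \rangle = \Sym(E \otimes Y) \otimes Y^{\otimes m}$.

\section{Stable Multiplicities of $\FI_d$-Modules}

We first express multiplicity spaces as sections of sheaves on a Grassmannian. This gives Theorem \ref{thmA}, and the case $r=d$ of Theorem \ref{thmB}. The rest of Theorem \ref{thmB} comes from a truncation argument, and we end with the examples.

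\emph{From now on $1 \leq r \leq d$, and we put $e := d-r$ and $X := \Gr_r(E)$.}

\subsection{Padded Partitions and Alternating Polynomials}

The alternants $\det((\alpha_i-i)^{b_j})$ with $d>b_1>\ldots>b_r \geq 0$ form a basis of $\cP_r$, so $\dim \cP_r = \binom{d}{r}$. Every $P \in \cP_r$ is the product of $\prod_{i<j}(\alpha_i-\alpha_j+j-i)$ with a polynomial of degree at most $e$ in each variable. Hence $l \mapsto P(\alpha+l)$ has degree at most $re$, and is constant if $r=d$. The space $\cP_r$ is preserved by $\alpha \mapsto \alpha+l$, and fixing the last variable maps $\cP_{r+1}$ to $\cP_r$.

Strictly decreasing tuples with $\alpha_r \geq N$ are Zariski dense for every $N$. In particular, the polynomials in \eqref{stable} are unique.

Let $s_{\mu/\nu}(1^d)$ be the number of semistandard tableaux of shape $\mu/\nu$ with entries in $[d]$. It is zero if $\nu \not\subseteq \mu$.

\begin{lemma}\label{jt}
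Fix partitions $\lambda$ and $\nu$. On the partitions $(\alpha,\lambda)$ with $\alpha_r \geq \nu_1 - e$, the function $\alpha \mapsto s_{(\alpha,\lambda)/\nu}(1^d)$ agrees with an element of $\cP_r$.
\end{lemma}

\begin{proof}
Let $h_n$ be the coefficient of $z^n$ in $(1-z)^{-d}$. It agrees with the polynomial $\binom{n+d-1}{d-1}$ for all $n \geq 1-d$. For $\mu = (\alpha,\lambda)$, the Jacobi--Trudi formula reads $s_{\mu/\nu}(1^d) = \det(h_{\mu_i-i-\nu_j+j})$. When $i \leq r$, the subscripts are at least $\alpha_r-r-\nu_1+1 \geq 1-d$. The first $r$ rows are therefore the values at $\alpha_1-1,\ldots,\alpha_r-r$ of a single vector of polynomials of degree $d-1$. The other rows do not involve $\alpha$.
\end{proof}

\begin{lemma}\label{euler}
Let $\cG$ be a coherent sheaf on $X$. There are $N$ and $P \in \cP_r$ such that, whenever $\alpha_r \geq N$, the sheaf $\cG \otimes \bS_\alpha\cQ$ has no higher cohomology and its space of sections has dimension $P(\alpha)$.
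\end{lemma}

\begin{proof}
Since $\det\cQ$ is ample, $\cG$ has a left resolution by finite sums of line bundles $(\det\cQ)^{-a}$. Let $N \geq 0$ bound the integers $a$ in its first $\dim X+1$ terms. If $\alpha_r \geq N$, these terms have no higher cohomology after tensoring with $\bS_\alpha\cQ$, by Theorem \ref{bwb}. Cohomology vanishes above degree $\dim X$, so dimension shifting gives the same conclusion for $\cG \otimes \bS_\alpha\cQ$.

It remains to compute the Euler characteristic. In the Grothendieck ring of vector bundles on $X$, the tautological sequence gives
\[
\sum_n [\Sym^n\cQ]z^n = (1-z)^{-d}\sum_{i=0}^{e} [{\textstyle\bigwedge^i}\cR](-z)^i.
\]
So for $n \geq 1-r$, the class $[\Sym^n\cQ]$ is a polynomial in $n$ of degree at most $d-1$, with coefficients in this ring tensored with $\Q$. We also have $[\bS_\alpha\cQ] = \det([\Sym^{\alpha_i-i+j}\cQ])_{i,j \leq r}$, since this identity holds in the representation ring of $\GL_r$. Applying the additive function $\chi(X,\cG \otimes -)$ produces an element of $\cP_r$.
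\end{proof}

\subsection{Free Modules in Arbitrary Characteristic}

Let $E_m := E \oplus k^m$, and let $y_1,\ldots,y_m$ be the basis of $k^m$. The torus $T_m$ scales the $y_j$, and a superscript $\ml$ denotes the multilinear part, that is, the weight space of weight $(1,\ldots,1)$.

A morphism $\varphi = (f,g):[m] \to [m']$ determines a surjection $\pi_\varphi:E_{m'} \to E_m$. It is the identity on $E$, it sends $y_{f(j)}$ to $y_j$, and it sends each remaining $y_j$ to $x_{g(j)}$. One has $\pi_{\psi\varphi} = \pi_\varphi\pi_\psi$. The rule $\psi \mapsto \pi_\psi(y_1) \otimes \cdots \otimes \pi_\psi(y_n)$ identifies $M(m)_n$ with $(E_m^{\otimes n})^{\ml}$. By Lemma \ref{invschur}, for admissible $\mu$ we obtain
\begin{equation}\label{freeformula}
M(m)_\mu = (\bS_\mu E_m)^{\ml}, \qquad \dim_k(\bS_\mu E_m)^{\ml} = \sum_{\nu \vdash m} \dim(S^\nu)\, s_{\mu/\nu}(1^d).
\end{equation}
The second equality follows from $s_\mu(x,y) = \sum_\nu s_{\mu/\nu}(x)s_\nu(y)$, and holds for all $\mu$. Under the first, the map $M(m') \to M(m)$ given by $\varphi$ induces $\bS_\mu(\pi_\varphi)$.

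\begin{remark}\label{weight}
If $s_{\mu/\nu}(1^d) \neq 0$, then each column of $\mu/\nu$ has at most $d$ boxes. Hence an admissible $\mu$ with $c_V(\mu) \neq 0$ has at most $\delta_0(V)$ boxes below row $d$. This is the bound on $d$-weight from \cite{R}. Also, outside characteristic 2, $c_{M(0)}(l^r) = \dim \bS_{(l^r)}E$ is the Hilbert polynomial of $X$, which has degree exactly $r(d-r)$.
\end{remark}

\begin{proposition}\label{freesheaf}
Fix $\lambda$. There is a $k$-linear functor $\cF_\lambda$ from finite free modules to coherent sheaves on $X$, and for each admissible $(\alpha,\lambda)$ there is a natural transformation
\[
\theta:F_{(\alpha,\lambda)} \to H^0(X,\cF_\lambda(F) \otimes \bS_\alpha\cQ).
\]
If $r<d$, then $\theta$ is always an isomorphism. If $r=d$, it is an isomorphism for $F = M(m)$ whenever $\alpha_d \geq m$.
\end{proposition}

\begin{proof}
Write $\cQ_m$ and $\cR_m$ for the tautological bundles on $\Gr_r(E_m)$, and let $\Omega_m$ be the open set on which $E \to \cQ_m$ is surjective. Restricting a quotient to $E$ defines $q:\Omega_m \to X$, which is the total space of the bundle $\Hom(k^m,\cQ)$. Thus $\cQ_m = q^*\cQ$ on $\Omega_m$, and $q_*\cO = \Sym(k^m \otimes \cQ^*)$. These identifications are $T_m$-equivariant, with $T_m$ acting trivially on $X$ and $\cQ$. Define
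\[
\cF_\lambda(M(m)) := (q_*\bS_\lambda\cR_m)^{\ml}.
\]
This sheaf is coherent, being a graded piece of a finitely generated graded module over $\Sym(k^m \otimes \cQ^*)$.

For $\varphi = (f,g):[m] \to [m']$, the surjection $\pi_\varphi$ gives a closed embedding $\Omega_m \subseteq \Omega_{m'}$ over $X$ and a map $\cR_{m'}|_{\Omega_m} \to \cR_m$. Both are equivariant for $T_m$, embedded in $T_{m'}$ by $f$. They therefore induce a map $\cF_\lambda(M(m')) \to \cF_\lambda(M(m))$, compatibly with composition. Extending linearly defines $\cF_\lambda$.

By \eqref{freeformula}, Lemma \ref{natural}, and the projection formula, we may define $\theta$ for $M(m)$ as the multilinear part of the restriction map
\[
H^0(\Gr_r(E_m),\bS_\alpha\cQ_m \otimes \bS_\lambda\cR_m) \to H^0(\Omega_m,\bS_\alpha\cQ_m \otimes \bS_\lambda\cR_m).
\]
It is natural by Lemma \ref{natural}. The complement of $\Omega_m$ is the locus where an $r \times d$ matrix drops rank, so it is empty or has codimension $e+1$. If $r<d$, sections of vector bundles extend uniquely across it, and $\theta$ is an isomorphism.

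If $r=d$, the complement is the zero locus of the $T_m$-invariant section $s = x_1 \wedge \cdots \wedge x_d$ of $\det\cQ_m$. The target of $\theta$ is then the increasing union of the spaces $s^{-l}(\bS_{(\alpha+l,\lambda)}E_m)^{\ml}$ for $l \geq 0$, and its source is the term $l=0$. When $\alpha_d \geq m$, these spaces all have the same dimension, by \eqref{freeformula}, Lemma \ref{jt}, and the translation invariance of the elements of $\cP_d$.
\end{proof}

\begin{remark}\label{emptytail}
The construction gives $\cF_\emptyset(M(m)) = (\cQ^*)^{\otimes m}$. The map $M(m) \to M(0)$ which colors every point $i$ induces $\eta_1 \otimes \cdots \otimes \eta_m \mapsto \prod_j \eta_j(x_i)$, where $x_i$ is viewed as a section of $\cQ$.
\end{remark}

\subsection{The Proof of Theorem \ref{thmA}}

\begin{proposition}\label{sheaf}
Let $F_1 \to F_0 \to V \to 0$ be a presentation by finite free modules. Fix $\lambda$, and let $\cF$ be the cokernel of $\cF_\lambda(F_1) \to \cF_\lambda(F_0)$. Then there is an $N$ such that
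\[
V_{(\alpha,\lambda)} \cong H^0(X,\cF \otimes \bS_\alpha\cQ)
\]
for all admissible $(\alpha,\lambda)$ with $\alpha_r \geq N$. If $r=d$, any $N$ bounding the degrees of the generators of $F_0$ and $F_1$ will do.
\end{proposition}

\begin{proof}
By right exactness and Proposition \ref{freesheaf}, once $\alpha_r$ bounds these degrees, $V_{(\alpha,\lambda)}$ is the cokernel of
\[
H^0(X,\cF_\lambda(F_1) \otimes \bS_\alpha\cQ) \to H^0(X,\cF_\lambda(F_0) \otimes \bS_\alpha\cQ).
\]
This cokernel is $H^0(X,\cF \otimes \bS_\alpha\cQ)$, provided that $H^1(X,\cG \otimes \bS_\alpha\cQ) = 0$ when $\cG$ is the kernel or the image of $\cF_\lambda(F_1) \to \cF_\lambda(F_0)$. That holds for large $\alpha_r$ by Lemma \ref{euler}. It always holds when $r=d$, since $X$ is then a point.
\end{proof}

For $r=d$, put $a_\lambda := \dim_k\cF$, computed from a presentation in degrees at most $\delta_1(V)$. We obtain
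\begin{equation}\label{top}
c_V(\alpha,\lambda) = a_\lambda \dim_k \bS_\alpha E = a_\lambda\prod_{i<j}\frac{\alpha_i-\alpha_j+j-i}{j-i}
\end{equation}
for all admissible $(\alpha,\lambda)$ with $\alpha_d \geq \delta_1(V)$. This proves Theorem \ref{thmB} for $r=d$.

\begin{proof}[Proof of Theorem \ref{thmA}]
The first two conditions are handled as in \cite{R}. Finite generation is equivalent to condition (2) together with finite dimensionality of each $V_n$. If $V$ is finitely generated, the spaces $\bigcap_i\ker\phi^i_n$ form a submodule on which all non-invertible morphisms act by zero. It is finitely generated by Theorem \ref{noeth}, which gives (1).

We prove (3) by descending induction on $r$, starting from \eqref{top}. Let $r<d$, and divide the partitions $\lambda$ into three classes.

If $\lambda_1 \geq N_{r+1}(V)$, regard $\lambda_1$ as an $(r+1)$-st padded row. Then $c_V(\alpha,\lambda) = P(\alpha,\lambda_1)$ for all admissible $(\alpha,\lambda)$, where $P \in \cP_{r+1}$ is the polynomial attached to $(\lambda_2,\lambda_3,\ldots)$. If $\lambda$ has more than $d+\delta_0(V)$ rows, then all these multiplicities vanish by Remark \ref{weight}. In these two cases no threshold is needed.

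Only finitely many $\lambda$ remain. For each of them, Proposition \ref{sheaf} and Lemma \ref{euler} provide a polynomial $P_\lambda$ and a threshold. The largest of these thresholds bounds $N_r(V)$.
\end{proof}

\subsection{Truncations of Equivariant Modules}

\emph{In this subsection and the next, $k$ has characteristic 0 and $r<d$.}

A sufficiently high truncation of a graded module over a polynomial ring has a linear resolution \cite{EG}. We use an analog for rings of functions on matrices. The role of linearity is played by the partitions in an $r \times e$ box, which index Kapranov's exceptional collection on $X$ \cite{Ka} and the windows of \cite{DS}.

Let $U$ have basis $u_1,\ldots,u_r$, and put
\[
A := \Sym(E \otimes U), \qquad R := \Sym(E \otimes u_1) \subseteq A.
\]
An \textbf{equivariant module} is a finitely generated $A$-module $D$ with a compatible rational action of $\GL(U)$. The \textbf{level} of a weight vector is the first coordinate of its weight. Levels make $D$ a graded $R$-module.

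Let $D^+ \subseteq D$ be the sum of the isotypic components of type $\bS_\beta U$ with $\beta_r \geq 0$. This is the largest polynomial subrepresentation, so it is an $A$-submodule. The functor $D \mapsto D^+$ is exact.

\begin{definition}
Let $\tau_i(D)$ be the part of $\Tor_i^R(D,k)$ in levels greater than $e$. We call $D$ \textbf{narrow} if $\tau_i(D)=0$ for all $i$.
\end{definition}

If two terms of a short exact sequence are narrow, then so is the third. The next lemma is the reason that only $e+2$ terms of a resolution enter Theorem \ref{thmB}.

\begin{lemma}\label{criterion}
Suppose that $D = D^+$, and that $\tau_i(D)=0$ for $0 \leq i \leq e+1$. Then there is $P \in \cP_r$ such that $\bS_\beta U$ has multiplicity $P(\beta)$ in $D$ whenever $\beta_r \geq 0$.
\end{lemma}

\begin{proof}
The levels of $D$ are non-negative, so the Koszul complex shows that $\Tor^R_{e+1}(D,k)$ lies in levels at least $e+1$. It therefore equals $\tau_{e+1}(D)$, which is zero. A non-negatively graded $R$-module has a minimal graded free resolution, so $\Tor_i^R(D,k)=0$ for all $i \geq e+1$. Thus $D$ is narrow.

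The character $\ch D$ is a symmetric power series in $z_1,\ldots,z_r$. By the syzygy theorem, $f := \prod_i(1-z_i)^d \cdot \ch D$ is a symmetric polynomial. Since $D$ is narrow,
\[
(1-z_1)^d\ch D = \sum_i(-1)^i\ch\Tor_i^R(D,k)
\]
has degree at most $e$ in $z_1$, and hence so does $f$. It follows that $f$ is a linear combination of Schur polynomials $s_\kappa$ with $\kappa_1 \leq e$. By Pieri's rule, the coefficient of $s_\beta$ in $s_\kappa\prod_i(1-z_i)^{-d}$ is $s_{\beta/\kappa}(1^d)$. Lemma \ref{jt} applies, because $\beta_r \geq 0 \geq \kappa_1-e$.
\end{proof}

\begin{lemma}\label{narrowfree}
Let $W$ be a finite dimensional rational representation of $\GL(U)$ whose levels are at most $e$. Then $(A \otimes W)^+$ is narrow.
\end{lemma}

\begin{proof}
We may take $W = \bS_\gamma U$ with $\gamma_1 \leq e$. Let $Z \subseteq \operatorname{Spec}A = \Hom(E,U^*)$ be the open set of surjections. Its complement has codimension $e+1 \geq 2$, so $A \otimes W = H^0(Z,\cO_Z \otimes W)$.

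The map $\pi:Z \to X$ is the principal $\GL(U)$-bundle of isomorphisms $\cQ \cong U^*$. Hence $\cO_Z \otimes W \cong \pi^*\bS_\gamma(\cQ^*)$ equivariantly, where $\GL(U)$ acts trivially on $\cQ$. Moreover $\pi_*\cO_Z = \bigoplus_\beta \bS_\beta\cQ \otimes \bS_\beta U$, summed over all weakly decreasing $\beta \in \Z^r$. The terms with $\beta_r \geq 0$ make up $\Sym(\cQ \otimes U)$. Therefore, as $A$-modules,
\[
(A \otimes W)^+ = H^0(X,\bS_\gamma(\cQ^*) \otimes \Sym(\cQ \otimes U)).
\]

The level $n$ part of the Koszul complex of this module over $R$ is obtained by taking global sections of the finite complex
\[
\big({\textstyle\bigwedge^\bullet}E \otimes \Sym^{n-\bullet}\cQ\big) \otimes \bS_\gamma(\cQ^*) \otimes (\Sym\cQ)^{\otimes(r-1)}.
\]
The only homology of the complex in parentheses is $\bigwedge^n\cR$, which vanishes for $n>e$. Each term of the whole complex is a direct sum of bundles $\bS_\beta\cQ$ with $\beta_r \geq -\gamma_1 \geq -e$. These have no higher cohomology, by the two parts of Theorem \ref{bwb}. So for $n>e$ the complex of global sections is exact.
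\end{proof}

\subsection{The Proof of Theorem \ref{thmB}}

Fix a partition $\lambda$ and an integer $t \geq \lambda_1$. We now collect the multiplicity spaces $V_{(\alpha,\lambda)}$ with $\alpha_r \geq t$ into one equivariant module.

\begin{proposition}\label{theta}
There is an exact functor $\Theta$ from finitely generated $\FI_d$-modules to equivariant modules such that
\[
\Theta(V) \cong \bigoplus_{\alpha_r \geq t} V_{(\alpha,\lambda)} \otimes \bS_{\alpha-t}U
\]
as representations of $\GL(U)$, and such that $\Theta(M(m))$ is narrow for $m \leq t+e$.
\end{proposition}

\begin{proof}
Choose a nonzero space $U'$ whose dimension is at least the number of rows of $\lambda$. Put $Y = U \oplus U'$ and $\fn = \Hom(U',U)$. Since $\fn$ kills $U$, it acts $A$-linearly on $V\langle Y\rangle$. The Chevalley--Eilenberg differential therefore makes
\[
C^j(V) := \Hom_{\GL(U')}\big(\bS_\lambda U',\ {\textstyle\bigwedge^j}\fn^* \otimes V\langle Y\rangle\big) \otimes (\det U)^{-t}
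\]
into a finite complex of $A$-modules with compatible $\GL(U)$-action. We have $C^j(M(m)) = A \otimes W_j$, where
\[
W_j = \Hom_{\GL(U')}\big(\bS_\lambda U',\ {\textstyle\bigwedge^j}(U^* \otimes U') \otimes \Sym(E \otimes U') \otimes Y^{\otimes m}\big) \otimes (\det U)^{-t}.
\]
Only the part of degree $|\lambda|$ in $U'$ contributes, so $W_j$ is finite dimensional. Its levels are at most $m-t$. As $C^j$ is exact, $C^j(V)$ is finitely generated over $A$ whenever $V$ is finitely generated.

Define $\Theta(V) := H^0(C^\bullet(V))^+$. The case $j=0$ of Theorem \ref{kostant} gives the stated decomposition, naturally in $V$. In particular $\Theta$ is exact.

If $j>0$, a sequence $(\beta,\gamma) = w(\mu+\rho)-\rho$ in Theorem \ref{kostant} is not weakly decreasing, because $w \neq 1$. Hence $\beta_r<\gamma_1$. For $\gamma=\lambda$ this gives $\beta_r - t<0$, so $H^j(C^\bullet(V))^+=0$. We thus have a finite exact sequence
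\[
0 \to \Theta(V) \to C^0(V)^+ \to C^1(V)^+ \to \cdots \to 0.
\]
For $V = M(m)$ with $m \leq t+e$, each $C^j(V)^+$ is narrow by Lemma \ref{narrowfree}. Working from right to left, so is $\Theta(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The case $r=d$ is \eqref{top}, so let $r<d$. Fix $\lambda$, and take $t = \max\{\lambda_1,\delta_{e+1}(V)-e\}$. Choose an exact sequence $F_{e+1} \to \cdots \to F_0 \to V \to 0$ with each $F_i$ finite free and generated in degrees at most $t+e$. Applying $\Theta$ gives an exact sequence in which every $\Theta(F_i)$ is narrow.

Put $D_0 = \Theta(V)$, and $D_{i+1} = \ker(\Theta(F_i) \to D_i)$ for $0 \leq i \leq e$. For $i \leq e+1$ the module $D_i$ is a quotient of $\Theta(F_i)$, so $\tau_0(D_i)=0$. The long exact sequences of $\Tor$ then give
\[
\tau_i(D_0) \cong \tau_{i-1}(D_1) \cong \cdots \cong \tau_0(D_i) = 0 \qquad (0 \leq i \leq e+1).
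\]
By Lemma \ref{criterion}, there is $P \in \cP_r$ with $c_V(\alpha,\lambda) = P(\alpha-t)$ whenever $\alpha_r \geq t$. Every partition $(\alpha,\lambda)$ has $\alpha_r \geq \lambda_1$, so this covers all those with $\alpha_r \geq \delta_{e+1}(V)-e$.
\end{proof}

\subsection{The Proof of Theorem \ref{thmC}}

We return to an arbitrary field and to $1 \leq r \leq d$. Write $E = E' \oplus E''$, where $E'$ is spanned by $x_1,\ldots,x_{r-1}$ and $E''$ is spanned by $x_r,\ldots,x_d$. Thus $\dim E'' = e+1$.

\begin{definition}
For a finitely generated, non-negatively graded $\Sym(E'')$-module $L$, let $I(L)$ be the $\FI_d$-module
\[
I(L)_n := \bigoplus_{S \subseteq [n]} (E')^{\otimes S} \otimes L_{n-|S|}.
\]
Injections act by relabeling. A new point of color $i<r$ is adjoined to $S$ with the tensor factor $x_i$, and a new point of color $i \geq r$ multiplies the last factor by $x_i$.
\end{definition}

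Generators of $L$ give generators of $I(L)$. We have $I(L)_n = \bigoplus_a M^a \otimes L_{a_r}$, summed over compositions of $n$ of length $r$. For admissible $\alpha = (\alpha_1,\ldots,\alpha_r)$, Theorem \ref{james} therefore gives
\begin{equation}\label{IL}
c_{I(L)}(\alpha) = \sum_a K_{\alpha,a}\dim_k L_{a_r} \geq \dim_k L_{\alpha_r}.
\end{equation}
Only terms with $a_r \geq \alpha_r$ occur, since every column of length $r$ contains the entry $r$.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Suppose that the top nonzero degree of $L$ is $N-1$. By \eqref{IL}, for admissible $\alpha$ the number $c_{I(L)}(\alpha)$ is zero if $\alpha_r \geq N$ and nonzero if $\alpha_r = N-1$. Hence $N_r(I(L)) \geq N$. It suffices to find such an $L$ for which $V = I(L)$ has $\delta_e(V) \leq e$ and $\delta_{e+1}(V) \leq N+e$, since Theorem \ref{thmB} then forces both equalities.

If $r=d$, take $L = k[x_d]/(x_d^N)$. Then $V$ is the quotient of $M(0)$ by the single relation $x_d^{\otimes N}$, as required.

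In characteristic 0, take $L_j = \Sym^{N-1-j}(E''^*)$, with $E''$ acting by derivations. Then
\[
V\langle Y\rangle = \Sym(E' \otimes Y) \otimes \Sym^{N-1}(E''^* \oplus Y),
\]
and $E'' \otimes Y$ acts on the second factor as $\fn^- = \Hom(E''^*,Y)$. Therefore
\[
\Tor_j^{\Sym(E \otimes Y)}(V\langle Y\rangle,k) = H_j(\fn^-,\Sym^{N-1}(E''^* \oplus Y)).
\]
Apply Theorem \ref{kostant} with $\mu = (N-1)$. If $w$ moves the entries in positions $b_1<b_2<\cdots$ to the second block, then $\gamma_i = \mu_{b_i} + (e+1+i-b_i)$. The numbers in parentheses are non-negative and sum to $j$. So either $b_1>1$ and $|\gamma| = j$, or else $b_1=1$, $j \geq e+1$, and $|\gamma| = N-1+j$. Thus, for every $Y$, the group $\Tor_j$ lies in degree $j$ when $j \leq e$, and in degrees at most $N+e$ when $j = e+1$.

It remains to note that if $\Tor_0,\ldots,\Tor_j$ lie in degrees at most $\delta$ for every $Y$, then $\delta_j(V) \leq \delta$. Indeed, the condition on $\Tor_0$ says that $V$ is a quotient of a finite free module generated in degrees at most $\delta$. The kernel satisfies the hypothesis with $j-1$ in place of $j$, and we conclude by induction.
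\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Put $m = rp$, and choose $b>\max\{m,N\}$. Given $a_0,\ldots,a_e$, their \textbf{band matrix} is the $b \times (b+e)$ matrix with $a_j$ in each position $(i,i+j)$ and zeros elsewhere. Over a field it has rank $b$ unless every $a_j$ vanishes.

Let $\mathbf{1}$ be the trivial representation of $\Sn_m$, and let $\sigma \in k[\Sn_m]$ be the sum of all permutations. The element $\sigma$ gives an injection $\iota:M(\mathbf{1}) \to M(m)$. The invariant vector $x_{r+j}^{\otimes m} \in M(0)_m$ gives a map $\xi_j:M(\mathbf{1}) \to M(0)$. Let $B$ be the band matrix of $\xi_0,\ldots,\xi_e$, and set
\begin{align*}
C &:= \coker\big(B:M(\mathbf{1})^{b+e} \to M(0)^b\big),\\
V &:= \coker\big((B,\iota^{\oplus(b+e)}):M(\mathbf{1})^{b+e} \to M(0)^b \oplus M(m)^{b+e}\big).
\end{align*}
Since $\iota$ is injective, there is an exact sequence
\[
0 \to M(0)^b \to V \to M(k[\Sn_m]/k\sigma)^{b+e} \to 0.
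\]
The last term has a resolution by finite sums of copies of $M(m)$, because $W \mapsto M(W)$ is exact. The horseshoe lemma gives $\delta_j(V) \leq m$ for all $j$.

Next we show that $\iota$ induces zero on the multiplicity space of any $\alpha$ with at most $r$ rows. The image of $\iota$ in degree $n$ is spanned by the elements $\psi\sigma = \sigma_\psi\psi$, where $\psi:[m] \to [n]$ and $\sigma_\psi$ is the sum of all permutations of the image of $\psi$. Any tabloid of shape $\alpha$ has a row containing $p$ points of this image. Its stabilizer among these permutations has order divisible by $p$, so it is killed by $\sigma_\psi$. In the coinvariants we get $\sigma_\psi\psi \otimes v = \psi \otimes \sigma_\psi v = 0$ for all $v \in S^\alpha$. Consequently,
\begin{equation}\label{split}
c_V(\alpha) = c_C(\alpha) + (b+e)\,c_{M(m)}(\alpha).
\end{equation}

We claim that $c_C(\alpha) = 0$ for admissible $\alpha$ with $\alpha_r \gg 0$. Composing $B$ with the surjection $M(m) \to M(\mathbf{1})$ gives a finite free presentation of $C$. At any point of $X$, the space $E''$ has nonzero image in $\cQ$, because $\cR$ has rank $e$. Choose $\eta$ in the fiber of $\cQ^*$ which does not vanish on this image. By Remark \ref{emptytail}, on copies of $\eta^{\otimes m}$ the map $\cF_\emptyset(M(m))^{b+e} \to \cO_X^b$ is the band matrix of $\eta(x_r)^m,\ldots,\eta(x_d)^m$. So this map of sheaves is surjective, and the claim follows from Proposition \ref{sheaf}.

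On the other hand, $C$ surjects onto $I(L)$, where $L$ is the cokernel over $\Sym(E'')$ of the band matrix of $x_r^m,\ldots,x_d^m$. Here we use $e \geq 1$: setting all variables except $x_r$ and $x_{r+1}$ to zero leaves $b$ generators and $b+1$ relations over a polynomial ring in two variables. Thus
\[
\dim_k L_j \geq b(j+1)-(b+1)j = b-j.
\]
By \eqref{IL}, $c_C(\alpha) \neq 0$ for every admissible $\alpha$ with $\alpha_r = b-1$.

It follows that $c_C$ is not given by a polynomial on the admissible $\alpha$ with $\alpha_r \geq b-1$. The function $c_{M(m)}$ is given by one there, by \eqref{freeformula} and Lemma \ref{jt}. Now \eqref{split} shows that $N_r(V) \geq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(3)]
In characteristic 2, the dual of $S^{(l,l,l)}$ is $S^{(3^l)}$ \cite[Theorem 8.15]{J}. By \cite[Theorem 24.4]{J}, $S^\nu$ has a trivial submodule if each $\nu_i \equiv -1$ modulo the least power of $2$ exceeding $\nu_{i+1}$. This holds for $\nu = (3^l)$, so $S^{(l,l,l)}$ has a trivial quotient. Hence $M(0)_{(l,l,l)}$ surjects onto $(E^{\otimes 3l})_{\Sn_{3l}} = \Sym^{3l}E$, which has dimension $\binom{3l+2}{2}$.
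\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(4)]
The conditions are necessary by Theorem \ref{thmA} and Remark \ref{weight}. For the converse, say that $c$ has \textbf{rank at most $r$} if the partitions in its support have boundedly many boxes below row $r$. We use induction on $r \leq d$. A function of rank 0 has finite support, and is realized by modules on which the non-invertible morphisms act by zero.

Let $c$ have rank at most $r$, with $r \geq 1$. Only finitely many of its polynomials $P_\lambda \in \cP_r$ are nonzero. If all of them vanish, then $\mu_r$ is bounded on the support of $c$, so $c$ has rank at most $r-1$. It therefore suffices to cancel the $P_\lambda$ using modules of rank at most $r$.

Let $\kappa$ range over the $\binom{d}{r}$ partitions in the $r \times e$ box. By Lemma \ref{jt}, each function $s_{\alpha/\kappa}(1^d)$ is given by an element of $\cP_r$ for all $\alpha_r \geq 0$. Their values at the partitions $\alpha$ in the same box form a unitriangular matrix. Hence they are a $\Z$-basis of the elements of $\cP_r$ which are integer valued on $\Z^r$. Each $P_\lambda$ is such an element, since it takes integer values on arbitrarily large cubes.

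By Pieri's rule, the isotypic components of $M(S^\kappa)$ with more than $r$ rows form a submodule, and the quotient $J^\kappa$ has $c_{J^\kappa}(\alpha) = s_{\alpha/\kappa}(1^d)$. Consider the finitely generated module
\[
J^{\kappa,\lambda}_n := \Ind_{\Sn_{n-|\lambda|} \times \Sn_{|\lambda|}}^{\Sn_n} J^\kappa_{n-|\lambda|} \boxtimes S^\lambda,
\]
in which new points are adjoined to the first factor. By the Littlewood--Richardson rule, its constituents $(\alpha,\nu)$ have $|\nu|<|\lambda|$ or $\nu = \lambda$, and $(\alpha,\lambda)$ has multiplicity $s_{\alpha/\kappa}(1^d)$. So we can cancel $P_\lambda$ by subtracting an integer combination of the functions $c_{J^{\kappa,\lambda}}$, and the only other polynomials that change are the $P_\nu$ with $|\nu|<|\lambda|$. Doing this in decreasing order of $|\lambda|$ cancels them all.
\end{proof}

\end{document}
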